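\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\flap}{(-\triangle)^{\frac{s}{2}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
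\newcommand{\Lc}{L^\infty_{\mathrm c}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\La}{\Lambda^{s,p}_{v,w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two-weight isomorphisms for the fractional Laplacian]{Two-weight $L^p$ isomorphisms for the fractional Laplacian of any order on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ouyang and Wang (2026) proved that, for $0<s<2$ and $1<p<\infty$, the operator $\flap$ maps a weighted Sobolev space, modulo polynomials, isomorphically onto the unweighted space $L^p(\R^n)$. We determine exactly when such a theorem holds for any order $s>0$, any $1\le p\le\infty$, and any two weights, one for the solution and one for the data, that satisfy the $A_p$ inequality on dyadic annuli. The operator has closed range if and only if it is Fredholm, and this happens if and only if the weights satisfy Hardy conditions at two adjacent indicial roots together with a local inequality, which is automatic for doubling radial weights. The kernel and the cokernel are explicit spaces of polynomials. As an application, we settle the case of weights $|x|^\alpha\log^\beta|x|$ at infinity for all real $\alpha,\beta$: we find the sharp logarithmic loss and decide when test functions are dense.
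\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The operator $\flap$, with symbol $|\xi|^s$, describes isotropic stable diffusion when $0<s<2$ and is the polyharmonic operator when $s$ is an even integer. Linearizing a problem of either kind on the whole space leads to the equation
\begin{equation}\label{main}
 \flap u=f\qquad\text{in }\R^n,
\end{equation}
with data of prescribed decay or growth. The symbol vanishes at the origin, so $u$ does not inherit the behavior of $f$ at infinity and two weights are needed. Writing $\norm{f}_{L^p_w}=\norm{wf}_{L^p}$, we ask:
\begin{center}
\emph{for which weights $v,w$ is \eqref{main} solvable in $L^p_v$ for all $f\in L^p_w$\\ subject to finitely many conditions, and what are these conditions?}
\end{center}

For the Laplacian and power weights, McOwen \cite{McO79}, building on Nirenberg and Walker \cite{NW73}, showed that the operator is Fredholm when the exponent avoids a discrete set. Amrouche, Girault and Giroire \cite{AGG94} reached critical exponents by means of logarithmic weights. For differential equations with operator coefficients in Hilbert spaces, Kozlov and Maz'ya \cite{KM99} obtained two-weight estimates by comparison with a scalar ordinary differential equation.

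For fractional orders, the range in which the Riesz potential converges is well understood through the work of Stein and Weiss \cite{SW58}, Samko \cite{Sam76} and Sawyer \cite{Saw88}. Outside that range the kernel has to be corrected by Taylor polynomials, or the data must have vanishing moments. Weighted estimates of this kind are due to Kurokawa \cite{Kur86} and to Str\"omberg and Wheeden \cite{StW85}; see also Bourdaud \cite{Bou88} on realizations of homogeneous spaces. Recently, Farwig and Tsuda \cite{FT26} studied homogeneous spaces of order at most $2$ with Muckenhoupt weights, and Kijaczko and Sahu \cite{KS26} found sharp forms of the critical Hardy inequality of \cite{NM18} for the Gagliardo seminorm.

The result closest to ours is \cite[Theorem 1.1]{LOW26}, by Li, Ouyang and Wang. For $0<s<2$, $1<p<\infty$ and $w=1$, they proved that
\begin{equation}\label{LOW}
 \flap:\Lambda^{s,p}(\R^n)/\cP_{[s-n/p]}\longrightarrow L^p(\R^n)
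\end{equation}
is an isomorphism and that $\Cc$ is dense in $\Lambda^{s,p}$. In their space $u$ carries a weight of size $|x|^{-s}$, divided by one logarithm at the critical exponents. We are not aware of a necessary and sufficient condition on general weights beyond the range where the Riesz potential converges. This paper gives one.

We use the following notation. Throughout, $n\ge1$, $s>0$, $1\le p\le\infty$ and
\[
 \sigma=s-n,\qquad \rho(x)=(1+|x|^2)^{1/2},\qquad \lg(x)=\ln(2+|x|^2),\qquad \Omega_j=\{2^j\le\rho<2^{j+1}\}
\]
for $j\in\N_0=\{0,1,\dots\}$. We leave aside the case where $n=1$ and $s$ is even, in which \eqref{main} is an ordinary differential equation. Functions are real valued. The space of polynomials is $\cP$, and $\cP_k$ consists of those of degree at most $k$ (so $\cP_k=\{0\}$ for $k<0$). The space $\Lc$ consists of bounded functions with compact support, and $f\perp\cM$ means that $\int fq=0$ for all $q\in\cM$.

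\begin{definition}\label{def:adm}
A measurable function $w:\R^n\to(0,\infty)$ is \emph{$p$-admissible} if
\[
 \sup_{j\ge0}\,2^{-jn}\norm{w}_{L^p(\Omega_j\cup\Omega_{j+1})}\norm{w^{-1}}_{L^{p'}(\Omega_j\cup\Omega_{j+1})}<\infty .
\]
It is \emph{moderate} if $w(x)\approx w(y)$ whenever $\rho(x)\le\rho(y)\le2\rho(x)$.
\end{definition}

Moderate weights, such as $\rho^\alpha\lg^\beta$, are admissible. So are their products with any $\varpi$ such that $\varpi^p$ is a Muckenhoupt $A_p$ weight.

Let $\sT$ be the Schwartz class $\sS$ if $s$ is even, and otherwise the subspace of $\sS$ on which all moments vanish. Then $\flap\sT\subset\sT$, with equality if $s$ is not even.

\begin{definition}\label{def:space}
Let $v,w$ be $p$-admissible. Let $\cR$ be the set of pairs $(u,f)\in L^p_v\times L^p_w$ that solve \eqref{main} in the sense that
\[
 \int u\,\flap\phi=\int f\phi\qquad\text{for all }\phi\in\sT .
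\]
The space $\La$ consists of all $u$ with $(u,f)\in\cR$ for some $f$. Its norm is $\norm u_{L^p_v}+\inf\{\norm f_{L^p_w}:(u,f)\in\cR\}$.
\end{definition}

The tempered solutions of the homogeneous equation have Fourier transform supported at the origin. They form the space $\cH=\cP$ if $s$ is not even, and $\cH=\{q\in\cP:\triangle^{s/2}q=0\}$ if $s$ is even. Likewise, $u$ determines $f$ modulo the space $\cZ=\cP\cap L^p_w$ if $s$ is not even, and modulo $\cZ=\{0\}$ if $s$ is even. This ambiguity occurs only when $1\in L^p_w$, and it is the usual one for functions of polynomial growth \cite{DSV19}. Since $\cR$ is closed (Lemma~\ref{lem:adm}), $\La$ is a Banach space and
\begin{equation}\label{op}
 \flap:\La\longrightarrow L^p_w/\cZ
\end{equation}
is a bounded operator.

The \emph{roots} of the problem are the elements of
\[
 \Sigma=\{0,1,2,\dots\}\cup\{\sigma,\sigma-1,\sigma-2,\dots\}.
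\]
Put $\mu(d)=2$ if $\sigma\in2\N_0$ and $d\in\{0,1,\dots,\sigma\}$; these roots are \emph{double}. Put $\mu(d)=1$ for the other roots, and $\mu(d)=0$ for $d\notin\Sigma$. The \emph{modes} are the functions $\rho^d$ for $d\in\Sigma$ and $\rho^d\lg$ for double $d$, listed in order of growth. Let $d_-$ be the exponent of the last mode that lies in $L^p_v$, and $d_+$ that of the first mode that does not. There are two possibilities:
\begin{itemize}
\item $d_-<d_+$ are consecutive roots, and we set $\eps=0$, $m_\pm=\mu(d_\pm)-1$;
\item $d_-=d_+$ is a double root, and we set $\eps=1$, $m_\pm=0$.
\end{itemize}
In particular, $\eps=m_\pm=0$ whenever $s-n\notin2\N_0$. Define
\begin{align*}
 \cN&=\{q\in\cH:\deg q\le d_-\},\\
 \cM&=\{q\in\cH:\deg q<\sigma-d_-\}+\begin{cases}\{0\},&\eps=0,\\ \operatorname{span}\{\partial^\gamma|x|^\sigma:|\gamma|=d_-\},&\eps=1,\end{cases}
\end{align*}
where $\deg0=-\infty$. With $\ell_R=1+|\ln(\rho/R)|$, condition (H) is the requirement that
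\begin{align}
 \sup_{R>1}\ \norm{\ell_R^a\,\rho^{d_-}v}_{L^p(\rho>R)}\,\norm{\ell_R^b\lg^\eps\rho^{\sigma-d_-}w^{-1}}_{L^{p'}(\rho<R)}&<\infty\quad(a+b=m_-),\tag{H$_-$}\label{Hm}\\
 \sup_{R>1}\ \norm{\ell_R^a\lg^\eps\rho^{d_+}v}_{L^p(\rho<R)}\,\norm{\ell_R^b\,\rho^{\sigma-d_+}w^{-1}}_{L^{p'}(\rho>R)}&<\infty\quad(a+b=m_+),\tag{H$_+$}\label{Hp}
\end{align}
for all such $a,b\in\{0,1\}$. Condition (L) is the boundedness from $L^p_w$ to $L^p_v$ of the integral operator with kernel
\[
 \Phi(x,y)=\mathbf 1_{\{|x-y|<\rho(x)/2\}}\times\begin{cases}|x-y|^{s-n},&s<n,\\ \ln\big(\rho(x)/(2|x-y|)\big),&s=n,\\ 0,&s>n.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s>0$, $1\le p\le\infty$, and let $v,w$ be $p$-admissible. The following are equivalent:
\begin{enumerate}
\item[(a)] the operator \eqref{op} has closed range;
\item[(b)] the operator \eqref{op} is Fredholm;
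\item[(c)] conditions \textup{(H)} and \textup{(L)} hold.
\end{enumerate}
In that case $\cM\subset L^{p'}_{1/w}$, and
\[
 \flap:\La/\cN\longrightarrow\{f\in L^p_w:f\perp\cM\}/\cZ
\]
is an isomorphism. If $v$ and $w$ are moderate, then \textup{(H)} implies \textup{(L)}.
\end{theorem}

\begin{remark}
By the open mapping theorem, (a) is equivalent to the Hardy--Poincar\'e inequality
\begin{equation}\label{HP}
 \inf_{q\in\cN}\norm{u-q}_{L^p_v}\lesssim\norm f_{L^p_w},\qquad (u,f)\in\cR .
\end{equation}
We do not treat completely arbitrary weights, and some hypothesis is needed for a statement of this form. For example, let $n\ge2$, $p<\infty$ and $v=\rho^{-a}(1+|x_1|)^{-N}$ with $0<a-\frac{n-1}p\le1$ and $N$ large. Then $x_1\in L^p_v$ but $x_2\notin L^p_v$, so the kernel is not determined by a degree.
\end{remark}

The proof rests on three ideas. The first, which goes back to \cite{McO79,Kur86}, is to subtract Taylor terms from the fundamental solution. We let the weight $v$ decide which terms are removed. The resulting kernel is bounded by $\Phi$ plus a positive kernel that involves only the roots $d_\pm$, in the spirit of the comparison principle of \cite{KM99}.

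The second is that this bound is attained, with constant sign, on a product of two cones. An admissible weight cannot avoid a cone, so the Hardy conditions are also necessary.

The third is to test closed range on compactly supported data, for which the exact range can be found without any estimate. This forces the moment functionals to be continuous. No reflexivity or density is used, which is why $p=1$ and $p=\infty$ are included.

As an application we treat the weights of \cite{AGG94}, for all values of the parameters.

\begin{theorem}\label{thm:power}
Let $s>0$, $1\le p\le\infty$, $\alpha,\beta,\theta\in\R$, and
\[
 w=\rho^\alpha\lg^\beta,\qquad v=\rho^{\alpha-s}\lg^{\beta-\theta},\qquad \tau=s-\alpha-\frac np,\qquad\mu=\mu(\tau),\qquad\nu=\beta-\frac1{p'} .
\]
\begin{enumerate}
\item[(i)] The operator \eqref{op} is Fredholm if and only if either $\theta>\mu$, or
\begin{equation}\label{sharp}
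 \theta=\mu\quad\text{and}\quad\nu\notin\{0,\dots,\mu-1\},
\end{equation}
the last set being empty for $\mu=0$.
\end{enumerate}
Assume \eqref{sharp} from now on.
\begin{enumerate}
\item[(ii)] $\cN$ consists of the $q\in\cH$ with $\deg q\le\tau$, the inequality being strict if $\nu>\mu-1$. Similarly, $\cM$ consists of the $q\in\cH$ with $\deg q\le\sigma-\tau$, the inequality being strict if $\nu<\mu-1$. If $\mu=2$ and $0<\nu<1$, the span of the $\partial^\gamma|x|^\sigma$ with $|\gamma|=\tau$ is added to $\cM$.
\item[(iii)] For $|\lambda|<s$, and for $|\lambda|=s$ if $1<p<\infty$,
\[
 \norm{\rho^{\alpha-s+|\lambda|}\lg^{\beta-\mu_\lambda}D^\lambda u}_{L^p}\lesssim\norm u_{\La},
\]
where $\mu_\lambda=0$ if $\sigma<\tau<|\lambda|$ and $\mu_\lambda=\mu$ otherwise.
\item[(iv)] Let $p<\infty$. Then $\sT$ and $\Cc\cap\La$ are dense in $\La$, unless $\mu=2$, $0<\nu<1$, $n\ge2$ and $2\tau\ne\sigma$. In that case $\sT$ is not dense.
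\end{enumerate}
\end{theorem}

The case $\alpha=\beta=0$, $1<p<\infty$, $s<2$ is the theorem of \cite{LOW26}, and (i) shows that the power of the logarithm used there is optimal (Corollary~\ref{cor:LOW}). For an arbitrary Muckenhoupt weight $w$ and $v=\rho^{-s}w$, the operator is Fredholm exactly when no root lies between two growth indices of $w$ (Theorem~\ref{thm:Ap}).

Section~\ref{sec:hardy} contains the Hardy inequalities and the kernel estimates. Section~\ref{sec:iso} proves Theorem~\ref{thm:main} and a general criterion for the density of test functions. Section~\ref{sec:app} gives the applications.

\section{Hardy inequalities and kernel estimates}\label{sec:hardy}

We write $w_j=\norm w_{L^p(\Omega_j)}$ and $v_j=\norm v_{L^p(\Omega_j)}$, and we let $\widetilde\Omega_j$ be the union of the $\Omega_i$ with $|i-j|\le3$. A \emph{cone} is a nonempty open cone with vertex at the origin. A kernel and its integral operator are denoted by the same letter. Note that $w$ is $p$-admissible if and only if $w^{-1}$ is $p'$-admissible.

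\subsection{Admissible weights}

\begin{lemma}\label{lem:adm}
Let $w$ be $p$-admissible.
\begin{enumerate}
\item[(i)] We have $w_{j+1}\approx w_j$ and $\norm{w^{-1}}_{L^{p'}(\Omega_j)}\approx2^{jn}/w_j$. For each cone $\cC$ we have $\norm w_{L^p(\cC\cap\Omega_j)}\approx w_j$.
\item[(ii)] For large $N$, $\rho^{-N}\in L^p_w\cap L^{p'}_{1/w}$ and $\rho^N\notin L^p_w$. Thus $\sS\subset L^p_w\subset\sS'$ continuously.
\item[(iii)] Let $U=\sum_{d,a}U_{d,a}(\ln|x|)^a$ be a finite sum, where $a\in\{0,1\}$ and $U_{d,a}$ is continuous and homogeneous of degree $d$ on $\R^n\setminus\{0\}$. If $wU\in L^p(|x|>1)$ and $U_{d,a}\not\equiv0$, then $\rho^d\lg^a\in L^p_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subset\Omega=\Omega_j\cup\Omega_{j+1}$, H\"older's inequality and admissibility give
\[
 |F|\le\norm w_{L^p(F)}\norm{w^{-1}}_{L^{p'}(F)}\lesssim2^{jn}\norm w_{L^p(F)}/\norm w_{L^p(\Omega)} .
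\]
Taking $F=\Omega_j$, $\Omega_{j+1}$ and $\cC\cap\Omega_j$ proves (i). Hence $C^{-j}\lesssim w_j\lesssim C^j$, which gives (ii). For (iii), let $(d,a)$ be the lexicographically largest index with $U_{d,a}\not\equiv0$. Then $|U|\gtrsim\rho^d\lg^a$ in some cone near infinity. By (i), $\rho^d\lg^a\in L^p_w$, and the same follows for smaller indices.
\end{proof}

In particular, $d_\pm$ are well defined, $\cZ$ is finite dimensional, and $\cN=\cH\cap L^p_v$ is the kernel of \eqref{op}. The last mode in $L^p_v$ is $\rho^{d_-}\lg^{m_-}$, and the first mode outside $L^p_v$ is $\rho^{d_+}\lg^\eps$.

\subsection{Hardy inequalities}

We use the following one-dimensional theorem. The case $m=0$ is due to Muckenhoupt \cite{Muc72a}, and the case $m=1$ to Stepanov \cite{Ste90}; see also \cite{MRS89}.

\begin{theorem}\label{thm:1D}
Let $1<p<\infty$, $m\in\{0,1\}$, and let $V,W$ be weights on $(0,\infty)$. The operator $g\mapsto V(r)\int_0^r(r-r')^mW(r')g(r')\,dr'$ is bounded on $L^p(0,\infty)$ if and only if
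\[
 \sup_{r_0>0}\norm{(r-r_0)^aV}_{L^p(r_0,\infty)}\norm{(r_0-r)^bW}_{L^{p'}(0,r_0)}<\infty
\]
for all $a,b\in\{0,1\}$ with $a+b=m$.
\end{theorem}

From now on $t=\rho(x)/\rho(y)$.

\begin{lemma}\label{lem:hardy}
Let $1\le p\le\infty$, $m\in\{0,1\}$, and let $V\in L^p_{\rm loc}(\R^n)$ and $W\in L^{p'}_{\rm loc}(\R^n)$ be positive. Suppose that
\[
 \sup_{R>1}\norm{\ell_R^aV}_{L^p(\rho>R)}\norm{\ell_R^bW}_{L^{p'}(\rho<R)}<\infty\qquad\text{whenever }a+b=m .
\]
Then the kernel $V(x)(1+|\ln t|)^m\mathbf 1_{\{t>1\}}W(y)$ is bounded on $L^p(\R^n)$. The same holds with $\{t<1\}$ in place of $\{t>1\}$ if the two regions in the hypothesis are exchanged.
\end{lemma}

\begin{proof}
Let $1<p<\infty$. Write the images of $V^p\,dx$, $W^{p'}dx$ and $|g|^p\,dx$ under $r=\ln\rho(x)$ as $\widetilde V^p\,dr$, $\widetilde W^{p'}dr$ and $\widetilde g^{\,p}\,dr$. By H\"older's inequality on spheres, the image of $W|g|\,dx$ is at most $\widetilde W\widetilde g\,dr$. Since $\ln t=r-r'$, the claim follows from Theorem~\ref{thm:1D} at the orders $0$ and $m$.

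For $p=1$ the operator norm is the essential supremum over $y$ of $W(y)\norm{\ell_{\rho(y)}^mV}_{L^1(\rho>\rho(y))}$. This is bounded by the hypothesis with $(a,b)=(m,0)$, on letting $R\downarrow\rho(y)$. The case $p=\infty$ is the same with $(a,b)=(0,m)$. The last assertion follows by transposing the positive kernel.
\end{proof}

Define
\begin{equation}\label{Gamma}
 \Gamma(x,y)=\rho(y)^\sigma\min\{\lg(x),\lg(y)\}^\eps\times\begin{cases}t^{d_-}(1+|\ln t|)^{m_-},&t\ge1,\\ t^{d_+}(1+|\ln t|)^{m_+},&t\le1.\end{cases}
\end{equation}

\begin{corollary}\label{cor:H}
Assume \textup{(H)}. Then $\Gamma:L^p_w\to L^p_v$ is bounded, and
\begin{equation}\label{diag}
 v_j\lesssim2^{-js}w_j .
\end{equation}
Suppose moreover that $v=\varpi\bar v$ and $w=\varpi\bar w$ with $\bar v,\bar w$ moderate, where either $\varpi=1$, or $1<p<\infty$ and $\varpi^p\in A_p$. Then \textup{(L)} holds.
\end{corollary}

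\begin{proof}
The first claim is Lemma~\ref{lem:hardy}, applied on $\{t>1\}$ and on $\{t<1\}$. Condition \eqref{Hm} with $R=2^{j+1}$ gives $2^{j\sigma}v_{j+1}\norm{w^{-1}}_{L^{p'}(\Omega_j)}\lesssim1$, which is \eqref{diag} by Lemma~\ref{lem:adm}(i).

In the last case, \eqref{diag} means that $\bar v\lesssim\rho^{-s}\bar w$. For $x\in\Omega_j$, the function $\Phi(x,\cdot)$ is supported in $\widetilde\Omega_j$ and is bounded by a radially decreasing function of $x-y$ with integral $O(2^{js})$. Young's inequality when $\varpi=1$, and the weighted maximal theorem \cite{Muc72b} otherwise, give
\[
 \norm{\varpi\,\Phi f}_{L^p(\Omega_j)}\lesssim2^{js}\norm{\varpi f}_{L^p(\widetilde\Omega_j)} .
\]
Multiply by the size of $\bar v$ on $\Omega_j$ and take the $\ell^p$ norm in $j$.
\end{proof}

\begin{remark}
Let $s<n$. On $\Omega_j\times\widetilde\Omega_j$ we have $|x-y|^{s-n}-\Phi=O(2^{j\sigma})$. So, given \eqref{diag}, condition (L) says that the Riesz potential is bounded from $L^p_w(\widetilde\Omega_j)$ to $L^p_v(\Omega_j)$ uniformly in $j$. For $1<p<\infty$ this is decided by the testing conditions of \cite{Saw88}.
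\end{remark}

\subsection{The modified Riesz kernel}

Let $E(x)=c|x|^\sigma\ln|x|$ if $\sigma\in2\N_0$, and $E(x)=c|x|^\sigma$ otherwise. For a suitable $c\ne0$, the Fourier transform of $E$ equals $|\xi|^{-s}$ away from the origin, and $\flap E=\delta$ if $s$ is even \cite[Chapter II]{GS64}. Hence
\begin{equation}\label{fund}
 \int E(x-y)\,\flap\phi(x)\,dx=\phi(y),\qquad\phi\in\sT .
\end{equation}
For $d\in\Sigma$, the Taylor terms of $E(x-y)$ in $x$ and in $y$ are
\[
 E_d^+(x,y)=\sum_{|\gamma|=d}\frac{x^\gamma}{\gamma!}\,\partial^\gamma E(-y),\qquad
 E_d^-(x,y)=\sum_{|\gamma|=\sigma-d}\frac{(-y)^\gamma}{\gamma!}\,\partial^\gamma E(x),
\]
an empty sum being zero. Since $E$ is even, $E_d^-(x,y)=E^+_{\sigma-d}(y,x)$. If $d$ is double, let $P_d(x,y)$ be the part of the polynomial $c|x-y|^\sigma$ that has degree $d$ in $x$. Otherwise let $P_d=0$. Then
\begin{equation}\label{split}
 E_d^+=P_d\ln|y|+H_d^+,\qquad E_d^-=P_d\ln|x|+H_d^-,
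\end{equation}
where $H_d^\pm$ are homogeneous of degree $d$ in $x$ and of degree $\sigma-d$ in $y$. Moreover, $H_d^+$ is a polynomial in $x$ and is smooth for $y\ne0$, while $H_d^-$ is a polynomial in $y$ and is smooth for $x\ne0$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] $E_d^+(\cdot,y)$, $P_d(\cdot,y)$ and $E_d^-(x,\cdot)$ belong to $\cH$.
\item[(ii)] If $d$ is double, then $P_d\not\equiv0$. If $\mu(d)=1$, then $H_d^-\not\equiv H_d^+$.
\item[(iii)] Let $Q$ be a polynomial. If $Q(\partial)E$ agrees with a polynomial on $\R^n\setminus\{0\}$, then it vanishes there, and $Q(\partial)$ annihilates $\cH$.
\item[(iv)] $\cM$ is spanned by the polynomials $E_d^-(x,\cdot)$ with $d>d_-$ and $\eps P_{d_-}(x,\cdot)$, where $x\ne0$. Its elements have degree at most $\sigma-d_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only even $s$ needs an argument. The Taylor terms of a polyharmonic function are polyharmonic, and $P_d$ has degree less than $s$.

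(ii) Expanding $c|rx-x|^\sigma$ in powers of $r$ gives $P_d(x,x)=\pm c\binom\sigma d|x|^\sigma$. Now let $\mu(d)=1$, so that $H_d^\pm=E_d^\pm$. The function $E$ is a polynomial on the components of $\R^n\setminus\{0\}$ only in the excluded case where $n=1$ and $s$ is even. Hence $E_d^+\not\equiv0$ if $d\in\N_0$, and $E_d^-\not\equiv0$ if $\sigma-d\in\N_0$. If both occur, then $\sigma$ is odd. The two functions then have the opposite parities $(-1)^d$ and $(-1)^{\sigma-d}$ in $x$, so they differ.

(iii) Here $Q(\partial)E$ is a polynomial plus a distribution supported at the origin. Taking Fourier transforms gives $Q(i\xi)=|\xi|^sQ_1(i\xi)$ for a polynomial $Q_1$. If $s$ is not even, then $|\xi|^s$ is not a rational function, so $Q=0$. If $s$ is even, then $Q(\partial)=Q_1(\partial)\flap$. Both claims follow.

(iv) Every linear functional on the homogeneous polynomials of degree $k$ has the form $Q(\partial)$, with $Q$ homogeneous of degree $k$. We have $Q(\partial_y)E^-_{\sigma-k}(x,y)=(-1)^kQ(\partial)E(x)$. By (i) and (iii), the $E^-_{\sigma-k}(x,\cdot)$ therefore span the homogeneous elements of $\cH$ of degree $k$. For double $d$, the $P_d(x,\cdot)$ span the same space as the $\partial^\gamma|y|^\sigma$ with $|\gamma|=d$. The degree bound holds because every root $d>d_-$ satisfies $d\ge d_+$.
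\end{proof}

Fix a smooth function $\chi$ with $\chi=0$ for $|x|\le\frac12$ and $\chi=1$ for $|x|\ge1$, and put $\zeta(x)=\chi(x)\ln|x|$. Define
\begin{equation}\label{K}
\begin{aligned}
 K(x,y)=E(x-y)&-\chi(y)\sum_{d<d_+}E_d^+(x,y)-\chi(x)\sum_{d>d_-}E_d^-(x,y)\\
 &-\eps P_{d_-}(x,y)\big(\zeta(x)+\zeta(y)\big).
\end{aligned}
\end{equation}
Both sums are finite, and each root belongs to exactly one of the three correction terms. The kernels $K$ and $\Gamma$ make sense for any pair $(d_-,d_+)$ consisting of consecutive roots or of a repeated double root. The next proposition holds for all such pairs.

\begin{proposition}\label{prop:K}
Let $\lambda$ be a multi-index.
\begin{enumerate}
\item[(i)] If $t\ge4$ or $t\le\frac14$, then $|\partial_x^\lambda K|\lesssim\rho(x)^{-|\lambda|}\Gamma$.
\item[(ii)] If $R\ge1$ and $\rho(x),\rho(y)\in[R/16,16R]$, the same bound holds for the function $K_R=K-R^\sigma E((x-y)/R)$.
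\item[(iii)] $K=c_0\Phi+O(\Gamma)$ for some constant $c_0\ne0$.
\item[(iv)] There are cones $\cC_1,\cC_2$ and a number $M$ such that $K$ has constant sign and $|K|\gtrsim\Gamma$ for $x\in\cC_1$, $y\in\cC_2$, $\rho(y)\ge M$, $t\ge M$. The same holds, with other cones, for $\rho(x)\ge M$, $t\le1/M$.
\item[(v)] As $r\to\infty$,
\[
 K(x,r\omega)=r^{\sigma-d_+}(\ln r)^{m_+}\big(F(x,\omega)+o(1)\big),
\]
uniformly for $|\omega|=1$ and $x$ in compact subsets of $\{|x|>1\}$. Here $F=F_0(\ln|x|)^\eps+\eps F_1$, where $F_0,F_1$ are continuous and homogeneous of degree $d_+$ in $x$, and $F_0\not\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $k>\max\{|\lambda|,\sigma,d_+,\sigma-d_-\}$. The derivatives of $E$ of order at least $k$ are homogeneous. If $t\ge4$, then $|x|\ge1$ and $|y|\le|x|/4$, and Taylor's formula in $y$ gives
\begin{equation}\label{outer}
 K=\sum_{\sigma-k<d<d_+}\big(E_d^--\chi(y)E_d^+\big)+\eps\big(H^-_{d_-}-P_{d_-}\zeta(y)\big)+S_-,
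\end{equation}
with $|\partial_x^\lambda S_-|\lesssim\rho(x)^{-|\lambda|}\rho(y)^\sigma t^{\sigma-k}$. If $t\le\frac14$, Taylor's formula in $x$ gives
\begin{equation}\label{inner}
 K=\sum_{d_-<d<k}\big(E_d^+-\chi(x)E_d^-\big)+\eps\big(H^+_{d_+}-P_{d_+}\zeta(x)\big)+S_+,
\end{equation}
with $|\partial_x^\lambda S_+|\lesssim\rho(x)^{-|\lambda|}\rho(y)^\sigma t^{k}$.

(i) For $|x|,|y|\ge1$, \eqref{split} gives
\begin{equation}\label{jump}
 E_d^--E_d^+=P_d\ln\frac{|x|}{|y|}+H_d^--H_d^+ .
\end{equation}
Thus the $\partial_x^\lambda$ derivative of the $d$-th term in either sum is
\[
 O\big(\rho(x)^{-|\lambda|}\rho(y)^\sigma t^d(1+|\ln t|)^{\mu(d)-1}\big).
\]
This bound also holds when the smaller of $|x|,|y|$ is less than $1$. Indeed, the term is then smooth in the small variable, and $1+|\ln t|$ is comparable to $\lg$ of the large one. The terms containing $\eps$ are bounded directly by $\rho(x)^{-|\lambda|}\Gamma$. In \eqref{outer} the term with exponent $d_-$ dominates all the others, and in \eqref{inner} the term with exponent $d_+$ does. This proves (i).

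(ii) We have $E(x-y)=R^\sigma E((x-y)/R)+\sum_dP_d\ln R$. Therefore
\begin{align*}
 K_R={}&\sum_{d<d_+}\big(P_d\ln R-\chi(y)E_d^+\big)+\sum_{d>d_-}\big(P_d\ln R-\chi(x)E_d^-\big)\\
 &+\eps P_{d_-}\big(\ln R-\zeta(x)-\zeta(y)\big).
\end{align*}
For bounded $R$ this is smooth with bounded derivatives. For large $R$ we have $|x|\approx|y|\approx R$. By \eqref{split}, the logarithms in the two sums appear only as $\ln(R/|y|)$ and $\ln(R/|x|)$. Hence $|\partial^\lambda_xK_R|\lesssim R^{\sigma-|\lambda|}(\ln R)^\eps$, as required.

(iii) If $t\ge4$ or $t\le\frac14$, then $\Phi=0$ and (i) applies. Otherwise use (ii) with $R=\rho(x)$. We have $R^\sigma E((x-y)/R)=c_0\Phi+O(R^\sigma)$, with $c_0=-c$ if $\sigma=0$ and $c_0=c$ if $\sigma\neq0$.

(iv) Let $t\to\infty$ and $|y|\to\infty$. By \eqref{outer} and \eqref{jump}, $K/\Gamma-\kappa(x/|x|,y/|y|)\to0$ uniformly. Here $\kappa=H^-_{d_-}-H^+_{d_-}$ if $\mu(d_-)=1$, $\kappa=P_{d_-}$ if $m_-=1$, and $\kappa=-\frac12P_{d_-}$ if $\eps=1$. By Lemma~\ref{lem:alg}(ii), $\kappa\not\equiv0$, so we can take narrow cones around a point where $\kappa\ne0$. The second claim follows in the same way from \eqref{inner}.

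(v) This is read off from \eqref{inner} and \eqref{jump}. We have $F=H^+_{d_+}-H^-_{d_+}$ if $\mu(d_+)=1$, $F=P_{d_+}$ if $m_+=1$, and $F=H^+_{d_+}-P_{d_+}\ln|x|$ if $\eps=1$. Lemma~\ref{lem:alg}(ii) gives $F_0\not\equiv0$.
\end{proof}

Write $K'\psi(y)=\int K(x,y)\psi(x)\,dx$. By (iii), for $f,\psi\in\Lc$,
\begin{equation}\label{compact}
 \int|K(x,y)f(y)|\,dy\lesssim_f(\rho^{d_-}\lg^{m_-})(x),\qquad |K'\psi|\lesssim_\psi\rho^{\sigma-d_+}\lg^{m_+}.
\end{equation}

\section{Isomorphism theorems}\label{sec:iso}

In this section $v,w$ are $p$-admissible and $d_\pm$ are determined by $v$. Let $\cY$ be the set of all $f$ with $(u,f)\in\cR$ for some $u$. It contains $\cZ$, and $\cY/\cZ$ is the range of \eqref{op}.

\subsection{The range on compactly supported data}

\begin{lemma}\label{lem:solve}
Suppose that $f\in\Lc$, or that \textup{(H)} and \textup{(L)} hold and $f\in L^p_w$. Then $Kf\in L^p_v$. If $f\perp\cM$, then $(Kf,f)\in\cR$. Under \textup{(H)} we have $\cM\subset L^{p'}_{1/w}$.
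\end{lemma}

\begin{proof}
Condition \eqref{Hp} gives $\rho^{\sigma-d_+}\in L^{p'}_{1/w}$, so the last claim follows from Lemma~\ref{lem:alg}(iv). The function $\int|K(\cdot,y)f(y)|\,dy$ lies in $L^p_v$. This follows from \eqref{compact} in the first case, and from Proposition~\ref{prop:K}(iii), Corollary~\ref{cor:H} and (L) in the second.

Let $\phi\in\sT$ and $\psi=\flap\phi$. Then $\psi\in\sS$ and $\psi\perp\cH$. By \eqref{fund}, \eqref{K} and Lemma~\ref{lem:alg}(i),(iv), we have $K'\psi=\phi-q$, where
\[
 q=\sum_{d>d_-}\int\chi(x)E_d^-(x,\cdot)\psi(x)\,dx+\eps\int\zeta(x)P_{d_-}(x,\cdot)\psi(x)\,dx\in\cM .
\]
If $f\perp\cM$, Fubini's theorem gives $\int\psi\,Kf=\int f(\phi-q)=\int f\phi$.
\end{proof}

The next statement holds without (H) or (L).

\begin{lemma}\label{lem:range}
$\cY\cap\Lc=\{f\in\Lc:f\perp\cM\}$.
\end{lemma}

\begin{proof}
One inclusion is Lemma~\ref{lem:solve}. Conversely, let $(u,f)\in\cR$ with $f\in\Lc$. By \eqref{fund}, $E*f$ is a tempered solution, so $u-E*f$ is a polynomial. By \eqref{K}, there is a polynomial $q$ such that, for $|x|\ge1$,
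\[
 u-Kf=q+\sum_{d>d_-}G_d+\eps\ln|x|\int P_{d_-}(x,y)f(y)\,dy,\qquad G_d(x)=\int E_d^-(x,y)f(y)\,dy .
\]
The left side lies in $L^p_v$. No mode with exponent $d>d_-$ lies in $L^p_v$, and neither does $\rho^{d_-}\lg$ if $\eps=1$. By Lemma~\ref{lem:adm}(iii), the term containing $\eps$ vanishes, and each $G_d$ is the negative of the homogeneous part of $q$ of degree $d$ (this part is zero if $d\notin\N_0$). Now $G_d=Q_d(\partial)E$ for a polynomial $Q_d$, so $G_d=0$ by Lemma~\ref{lem:alg}(iii). Lemma~\ref{lem:alg}(iv) then gives $f\perp\cM$.
\end{proof}

Choose a basis $(q_i)$ of $\cM$ and functions $\phi_i\in\Lc$ with $\int\phi_iq_j=\delta_{ij}$. Put
\[
 \Pi f=\sum_i\Big(\int fq_i\Big)\phi_i,\qquad\text{so that}\quad f-\Pi f\perp\cM .
\]

\subsection{Proof of the isomorphism theorem}

We shall use the converse of H\"older's inequality in the following form. If $h\in L^1_{\rm loc}$ and $|\int hf|\le C\norm f_{L^p_w}$ for all $f\in\Lc$, then $\norm h_{L^{p'}_{1/w}}\le C$. This holds for every $1\le p\le\infty$, by truncation and monotone convergence.

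\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion of the theorem is part of Corollary~\ref{cor:H}.

Assume (c). By Lemma~\ref{lem:solve}, $\cM\subset L^{p'}_{1/w}$ and $\cY$ contains every $f\perp\cM$. Conversely, let $f\in\cY$. Then $\Pi f=f-(f-\Pi f)\in\cY\cap\Lc$. Lemma~\ref{lem:range} gives $\Pi f\perp\cM$, that is, $f\perp\cM$. Hence $\cY=\{f\in L^p_w:f\perp\cM\}$. The kernel is $\cN$, so (b) holds, and the open mapping theorem gives the isomorphism. Clearly (b) implies (a).

It remains to deduce (c) from (a). So assume that $\cY$ is closed in $L^p_w$, and hence that \eqref{HP} holds.

\medskip\noindent\textit{Step 1: the moments are continuous.}
Give $\Lc$ the norm of $L^p_w$. By Lemma~\ref{lem:range}, $\{f\in\Lc:f\perp\cM\}$ is a closed subspace of $\Lc$ of finite codimension. A linear functional that vanishes on such a subspace is continuous. Thus $f\mapsto\int fq$ is continuous for each $q\in\cM$.

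For $f\in\Lc$, apply \eqref{HP} to the pair $(K(f-\Pi f),f-\Pi f)$, which lies in $\cR$ by Lemma~\ref{lem:solve}. Since $K\phi_i\in L^p_v$, we obtain
\begin{equation}\label{dist}
 \inf_{q\in\cN}\norm{Kf-q}_{L^p_v}\lesssim\norm f_{L^p_w},\qquad f\in\Lc .
\end{equation}

\medskip\noindent\textit{Step 2: removal of the polynomial.}
In Proposition~\ref{prop:K}(v), choose $\omega_0$ with $F_0(\cdot,\omega_0)\not\equiv0$. Since $\rho^{d_+}\lg^\eps\notin L^p_v$, Lemma~\ref{lem:adm}(iii) shows that $F(\cdot,\omega_0)$ does not agree on $\{|x|>1\}$ with an element of $\cN$. Hence there is $\psi_0\in\Cc(\{|x|>1\})$ with $\psi_0\perp\cN$ and $\int F(x,\omega_0)\psi_0(x)\,dx\ne0$. By \eqref{dist},
\[
 \Big|\int f\,K'\psi_0\Big|=\Big|\int\psi_0\,Kf\Big|\lesssim\norm f_{L^p_w},\qquad f\in\Lc,
\]
so $K'\psi_0\in L^{p'}_{1/w}$. On the other hand, $|K'\psi_0|\gtrsim\rho^{\sigma-d_+}\lg^{m_+}$ near infinity in a cone around $\omega_0$. By Lemma~\ref{lem:adm}(i), $\rho^{\sigma-d_+}\lg^{m_+}\in L^{p'}_{1/w}$.

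It now follows from \eqref{compact} that $|\int\psi\,Kf|\lesssim_\psi\norm f_{L^p_w}$ for \emph{every} $\psi\in\Lc$. If $q$ attains the infimum in \eqref{dist}, then $|\int\psi q|\lesssim_\psi\norm f_{L^p_w}$ as well. Finitely many $\psi$ separate the points of $\cN$, so $\norm q_{L^p_v}\lesssim\norm f_{L^p_w}$. Therefore
\begin{equation}\label{Kbdd}
 \norm{Kf}_{L^p_v}\lesssim\norm f_{L^p_w},\qquad f\in\Lc .
\end{equation}

\medskip\noindent\textit{Step 3: condition \textup{(H)}.}
Take $\cC_1,\cC_2,M$ from Proposition~\ref{prop:K}(iv), with $M$ a power of $2$. Let $R>1$ and $a+b=m_-$, and set
\begin{align*}
 X&=\cC_1\cap\{\rho\ge2M^2R\},& g_1&=\ell_R^a\,\rho^{d_-},\\
 Y&=\cC_2\cap\{M\le\rho<2MR\},& g_2&=\ell_R^b\lg^\eps\rho^{\sigma-d_-}.
\end{align*}
On $X\times Y$ we have $t\ge M$ and $\ell_R(x)+\ell_R(y)\lesssim1+\ln t$. So $K$ has constant sign there, and $|K(x,y)|\gtrsim g_1(x)g_2(y)$. Applying \eqref{Kbdd} to nonnegative $f\in\Lc$ supported in $Y$ gives
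\[
 \norm{g_1v}_{L^p(X)}\,\norm{g_2w^{-1}}_{L^{p'}(Y)}\lesssim1,
\]
uniformly in $R$.

Let $M=2^J$. If $\Omega_j$ meets $\{\rho>R\}$, then $\cC_1\cap\Omega_{j+2J+2}\subset X$. If $\Omega_j$ meets $\{\rho<R\}$, then $\cC_2\cap\Omega_{j+J}\subset Y$. The functions $g_1,g_2$ are moderate, uniformly in $R$. By Lemma~\ref{lem:adm}(i), applied to $v$ and to $w^{-1}$, we may therefore replace $X$ by $\{\rho>R\}$ and $Y$ by $\{\rho<R\}$. This is \eqref{Hm}.

For \eqref{Hp}, use the second pair of cones in Proposition~\ref{prop:K}(iv), with $M\le\rho(x)<2MR$ and $\rho(y)\ge2M^2R$. The argument is the same.

\medskip\noindent\textit{Step 4: condition \textup{(L)}.}
By Step 3 and Corollary~\ref{cor:H}, $\Gamma$ is bounded from $L^p_w$ to $L^p_v$. Proposition~\ref{prop:K}(iii) and \eqref{Kbdd} give $\norm{\Phi f}_{L^p_v}\lesssim\norm f_{L^p_w}$ for $f\in\Lc$. As $\Phi\ge0$, monotone convergence extends this to all of $L^p_w$.
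\end{proof}

\subsection{Density of test functions}

The \emph{dual problem} has exponent $p'$, solution weight $1/w$ and data weight $1/v$. We denote its spaces by $\cR^*$, $\cN^*$ and $\cM^*$.

\begin{theorem}\label{thm:dense}
Let $p<\infty$, and assume \textup{(H)} and \textup{(L)}. The pairs $(\phi,\flap\phi)$ with $\phi\in\sT$ are dense in $\cR$ if and only if
\[
 \cN^*=\cM\quad\text{and}\quad\cM^*=\cN .
\]
In that case $\sT$ and $\Cc\cap\La$ are dense in $\La$.
\end{theorem}

\begin{proof}
Let $\cR^\dagger$ be the set of pairs $(h,g)\in L^{p'}_{1/w}\times L^{p'}_{1/v}$ with $\int hf=\int gu$ for all $(u,f)\in\cR$. Requiring this only for the pairs $(\phi,\flap\phi)$ defines $\cR^*$. Thus $\cR^\dagger\subset\cR^*$, and by the Hahn--Banach theorem the density holds if and only if $\cR^\dagger=\cR^*$.

The \emph{kernel} $\{h:(h,0)\in\cR^\dagger\}$ is the annihilator of $\cY$, which is $\cM$. The \emph{range} of $\cR^\dagger$, that is, the set of its second components, is $\{g:g\perp\cN\}$. Indeed, the condition $g\perp\cN$ is clearly necessary. If it holds, then $f\mapsto\int gu$ is a well-defined bounded functional on $\cY$ by \eqref{HP}, and it extends to an element $h\in L^{p'}_{1/w}$.

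It follows that the range of $\cR^*$ has finite codimension, so the dual problem is Fredholm. By Theorem~\ref{thm:main}, $\cR^*$ has kernel $\cN^*$ and range $\{g:g\perp\cM^*\}$. Two linear relations, one contained in the other, are equal if and only if they have the same kernel and the same range. This proves the criterion. Density of the pairs implies density of $\sT$ in $\La$.

Finally, let $\phi\in\sT$ and let $N$ be as in Lemma~\ref{lem:adm}(ii) for $w$. Cutting off $\phi$ gives $\phi_k\in\Cc$ with $\phi_k\to\phi$ in $\sS$. If $s$ is even, then $\phi_k\to\phi$ in $\La$. If $s$ is not even, the moments of $\phi_k$ tend to zero. After subtracting small multiples of finitely many fixed functions in $\Cc$, we may assume that those of order at most $N$ vanish. The Fourier transform of $\psi_k=\phi_k-\phi$ then vanishes to order $N$ at the origin, and
\[
 \norm{\rho^N\flap\psi_k}_{L^\infty}\lesssim\norm{\,|\xi|^s\widehat{\psi_k}\,}_{W^{N,1}}\longrightarrow0 .
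\]
Hence $\phi_k\in\La$ and $\phi_k\to\phi$ in $\La$.
\end{proof}

\section{Applications to power, logarithmic and Muckenhoupt weights}\label{sec:app}

\subsection{Power and logarithmic weights}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The weights are moderate, so only (H) has to be checked. We have
\begin{equation}\label{blocks}
\begin{aligned}
 \norm{\rho^dv}_{L^p(\Omega_j)}&\approx2^{j(d-\tau)}(1+j)^{e-1/p},\qquad e:=\nu+1-\theta,\\
 \norm{\rho^{\sigma-d}w^{-1}}_{L^{p'}(\Omega_j)}&\approx2^{j(\tau-d)}(1+j)^{-\nu-1/p'} .
\end{aligned}
\end{equation}
Thus $d_-\le\tau\le d_+$. Moreover, $\rho^\tau\lg^a\in L^p_v$ if $e+a<0$, and $\rho^\tau\lg^a\notin L^p_v$ if $e+a>0$.

\medskip\noindent\textit{Proof of \textup{(i)} and \textup{(ii)}.}
If $d_-<\tau$, the sums in \eqref{Hm} are geometric, and \eqref{Hm} holds if and only if $\theta\ge0$. The same is true of \eqref{Hp} if $d_+>\tau$. This settles the case $\mu=0$.

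Let $\mu\ge1$, so that $\tau\in\{d_-,d_+\}$, and let $R\approx2^k$ with $k\ge1$. Write $I_q(z)$ and $J_q(z)$ for the $\ell^q$ norms of $(1+j)^{z-1/q}$ over $0\le j\le k$ and over $j\ge k$. We use three elementary facts:
\begin{itemize}
\item both $I_q(z)$ and $J_q(z)$ are $\gtrsim k^z$;
\item $I_q(z)\approx k^z$ if $z>0$, and $J_q(z)\approx k^z$ if $z<0$;
\item if $q<\infty$, then $I_q(0)$ is unbounded in $k$ and $J_q(0)=\infty$.
\end{itemize}
The factor $\lg$ raises the argument $z$ by one. The factor $\ell_R\approx1+|j-k|$ turns $J_q(z)$ into $J_q(z+1)$, up to constants. It turns $I_q(z)$ into $O(kI_q(z))$, and $kJ_q(z)\le J_q(z+1)$. Hence the conditions at the root $\tau$ amount to the boundedness in $k$ of the following products:
\[
\begin{array}{lll}
 \mu=1,& d_-=\tau: & J_p(e)\,I_{p'}(-\nu);\\
 \mu=1,& d_+=\tau: & I_p(e)\,J_{p'}(-\nu);\\
 \mu=2,& d_-=\tau<d_+: & J_p(e+1)\,I_{p'}(-\nu);\\
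 \mu=2,& d_-=\tau=d_+: & J_p(e)\,I_{p'}(1-\nu)\ \text{ and }\ I_p(e+1)\,J_{p'}(-\nu);\\
 \mu=2,& d_-<\tau=d_+: & I_p(e)\,J_{p'}(1-\nu).
\end{array}
\]
Each product is $\gtrsim k^{\mu-\theta}$, so $\theta\ge\mu$ is necessary.

Let $\theta=\mu$, so that $e=\nu+1-\mu$. For $\mu=1$ the first two rows apply when $\nu<0$ and $\nu>0$, respectively. For $\mu=2$ the last three rows apply when $\nu<0$, $0<\nu<1$ and $\nu>1$, respectively. In each case the arguments of $J$ are negative and those of $I$ are positive, so the products are bounded. These values of $d_\pm$ also give (ii). If $\nu\in\{0,\dots,\mu-1\}$, one of the two neighboring rows applies, and it contains a product with both arguments zero. That product is unbounded, because $p$ or $p'$ is finite.

Let $\theta>\mu$. Choose $\beta'\in[\beta-\theta+\mu,\beta]$ with $\beta'-1/p'\notin\mathbb Z$. The weights $w'=\rho^\alpha\lg^{\beta'}$ and $v'=\rho^{\alpha-s}\lg^{\beta'-\mu}$ satisfy \eqref{sharp}. Also $L^p_w\subset L^p_{w'}$ and $L^p_{v'}\subset L^p_v$. So the range of \eqref{op} has finite codimension, and the operator is Fredholm.

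\medskip\noindent\textit{Proof of \textup{(iii)}.}
Let $(u,f)\in\cR$. Then $u=Kf+q$ with $q\in\cN$ and $\norm q_{L^p_v}\lesssim\norm u_{L^p_v}+\norm f_{L^p_w}$. The space $\cN$ is finite dimensional and $|D^\lambda q|\lesssim_q\rho^{\deg q-|\lambda|}$, while $D^\lambda q=0$ if $|\lambda|>\tau$. So $q$ satisfies the required bound.

Put $R=2^j$, $E_R=R^\sigma E(\cdot/R)$ and $f_j=f\mathbf 1_{\widetilde\Omega_j}$. By Proposition~\ref{prop:K}(i),(ii),
\begin{equation}\label{der}
 |D^\lambda Kf|\lesssim|D^\lambda(E_R*f_j)|+\rho^{-|\lambda|}\,\Gamma|f|\qquad\text{on }\Omega_j .
\end{equation}
If $|\lambda|<s$, then $\partial^\lambda E$ is locally integrable. If $|\lambda|=s$, then $\partial^\lambda E$ is a homogeneous distribution of degree $-n$ with Fourier transform $(i\xi)^\lambda|\xi|^{-s}$. Scaling, together with Young's inequality or the Calder\'on--Zygmund theorem, gives
\[
 \norm{D^\lambda(E_R*f_j)}_{L^p(\Omega_j)}\lesssim R^{s-|\lambda|}\norm{f_j}_{L^p}.
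\]
Summing over $j$, the first term in \eqref{der} obeys the estimate with no logarithmic loss. By Corollary~\ref{cor:H}, the second obeys it with the loss $\mu$.

It remains to remove this loss when $\tau$ is a root with $\sigma<\tau<|\lambda|$. Then $\tau\in\N_0$, $\mu=1$ and $E_\tau^-=0$. Let $d'<\tau<d''$ be the neighboring roots. The kernels \eqref{K} for the pairs $(d',\tau)$ and $(\tau,d'')$ differ by $\chi(y)E_\tau^+(x,y)$, which $\partial_x^\lambda$ annihilates. So \eqref{der} holds with $\Gamma$ replaced by the minimum of the two corresponding majorants. This minimum is at most $\rho(y)^\sigma\min\{t^{d'},t^{d''}\}(1+|\ln t|)$. That kernel maps $L^p_w$ to $L^p_{\rho^{-s}w}$, by Lemma~\ref{lem:hardy} and \eqref{blocks} with $\theta=0$, since all the sums are geometric.

\medskip\noindent\textit{Proof of \textup{(iv)}.}
The dual problem is of the same type, with
\[
 \alpha^*=s-\alpha,\qquad\beta^*=\mu-\beta,\qquad\theta^*=\mu,\qquad\tau^*=\sigma-\tau,\qquad\nu^*=\mu-1-\nu .
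\]
Since $\mu(\tau^*)=\mu$, it satisfies \eqref{sharp}. By (ii), $\cN^*=\cM$ and $\cM^*=\cN$, except possibly when $\mu=2$ and $0<\nu<1$.

In that case $\cN=\cP_\tau$ and $\cN^*=\cP_{\sigma-\tau}$. The two equalities then say that $Q\mapsto Q(\partial)|x|^\sigma$ maps the homogeneous polynomials of degree $\tau$ onto those of degree $\sigma-\tau$, and vice versa. This is true for $n=1$. For $n\ge2$ it forces $2\tau=\sigma$, by comparing dimensions. If $2\tau=\sigma$, write $|x|^\sigma=C\int_{S^{n-1}}(x\cdot\omega)^\sigma d\omega$ with $C>0$. Then
\[
 Q(\partial)^2|x|^\sigma=C\,\sigma!\int_{S^{n-1}}Q^2>0\qquad(Q\ne0),
\]
so the map is injective, hence onto.

Theorem~\ref{thm:dense} now gives the density in all the cases claimed. In the remaining case $\tau\le\sigma$, so $\alpha\ge n/p'$ and $\cZ=\{0\}$. Thus $\La$ is isomorphic to $\cR$ through $u\mapsto(u,f)$, and Theorem~\ref{thm:dense} shows that $\sT$ is not dense.
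\end{proof}

\begin{corollary}\label{cor:LOW}
Let $s>0$, $1<p<\infty$ and $w=1$. Let $v=\rho^{-s}\lg^{-1}$ if $s-n/p\in\N_0$, and $v=\rho^{-s}$ otherwise. Then
\[
 \flap:\La/\cP_{[s-n/p]}\longrightarrow L^p(\R^n)
\]
is an isomorphism, and $\Cc$ is dense in $\La$. If $s-n/p\in\N_0$ and $\lg^{-1}$ is replaced by $\lg^{-\theta}$ with $\theta<1$, the range is not closed. For $s<2$, $\La$ is the space $\Lambda^{s,p}(\R^n)$ in \eqref{LOW}.
\end{corollary}

\begin{proof}
Here $\sigma<\tau=s-n/p<s$ and $\nu<0$. So $\mu=1$ if $\tau\in\N_0$ and $\mu=0$ otherwise. Also $\cN=\cP_{[\tau]}$ and $\cM=\cZ=\{0\}$. The first two assertions follow from Theorems~\ref{thm:main} and~\ref{thm:power}.

The weights in Theorem~\ref{thm:power}(iii) are the ones that define $\Lambda^{s,p}$ in \cite{LOW26}. It remains to compare the two meanings of \eqref{main} for $s<2$. By H\"older's inequality, $\rho^{-n-s}u\in L^1$ for $u\in L^p_v$. In \cite{LOW26}, $\flap u$ is the tempered distribution $G:\psi\mapsto\int u\,\flap\psi$. If $G=f\in L^p$, then $(u,f)\in\cR$. Conversely, if $(u,f)\in\cR$, then $G-f$ is a polynomial $q$. For $\psi\in\Cc$ and $\psi_R=R^{-n}\psi(\cdot/R)$, the decay $|\flap\psi|\lesssim\rho^{-n-s}$ gives
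\[
 \Big|\int q\,\psi_R\Big|\lesssim\int\frac{|u(x)|\,dx}{(R+|x|)^{n+s}}+R^{-n/p}\norm f_{L^p}\longrightarrow0\qquad(R\to\infty).
\]
Hence $q=0$.
\end{proof}

\subsection{Muckenhoupt weights}

Finally, we characterize the weights for which the solution loses exactly the factor $\rho^s$.

\begin{theorem}\label{thm:Ap}
Let $1<p<\infty$, let $w=\varpi\bar w$ with $\varpi^p\in A_p$ and $\bar w$ moderate, and let $v=\rho^{-s}w$. Define
\begin{align*}
 \underline\tau&=\sup\{z:\ v_{j+k}\lesssim2^{-kz}v_j\ \text{ for all }j,k\ge0\},\\
 \overline\tau&=\inf\{z:\ v_{j+k}\gtrsim2^{-kz}v_j\ \text{ for all }j,k\ge0\}.
\end{align*}
Then \eqref{op} is Fredholm if and only if $[\underline\tau,\overline\tau]\cap\Sigma=\emptyset$. In that case $\cN=\cH\cap\cP_{[\underline\tau]}$ and $\cM=\cH\cap\cP_{[\sigma-\underline\tau]}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:H}, only (H) matters. Fix $d$ and put $V_j=2^{jd}v_j$. Lemma~\ref{lem:adm}(i) gives
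\[
 \norm{\rho^dv}_{L^p(\Omega_j)}\approx V_j,\qquad\norm{\rho^{\sigma-d}w^{-1}}_{L^{p'}(\Omega_j)}\approx1/V_j .
\]
For $d=d_-$, condition \eqref{Hm} implies $S_k:=\sum_{j\ge k}V_j^p\le CV_k^p$. Hence $S_{k+1}\le(1-C^{-1})S_k$, and $V_{j+k}^p\le C(1-C^{-1})^kV_j^p$. This gives $d_-<\underline\tau$. For $d=d_+$, condition \eqref{Hp} implies $\sum_{j\le k}V_j^p\le CV_k^p$, which gives $\overline\tau<d_+$ in the same way. No root lies strictly between $d_-$ and $d_+$, so $[\underline\tau,\overline\tau]$ contains no root.

Conversely, if this interval contains no root, then $d_-$ and $d_+$ are the nearest roots on either side of it. All the sums in (H) are then dominated by geometric series, so (H) holds. The formulas for $\cN$ and $\cM$ follow from their definitions.
\end{proof}

\end{document}
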